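\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\sumi}{\sum_{i=1}^{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}

\title[Mass controlled systems with super-cubic growth]{A heat kernel proof of
global existence for mass controlled reaction-diffusion systems with super-cubic
growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun, Tang and Yang proved that one-dimensional reaction-diffusion systems which
preserve non-negativity and control the total mass have global classical
solutions when the nonlinearities grow with order $3+\eps$. They also proved
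that these solutions are bounded uniformly in time if mass is dissipated. We
give a short proof of this theorem. Testing the sum of the equations with a
backward Gaussian shows that mass cannot concentrate, and one application of
Duhamel's formula then bounds the solution. No regularity theory for equations
with rough coefficients is used. The proof gives the explicit value
$\eps=2\min d_i/\max d_i$, where $d_i$ are the diffusion coefficients, and it
extends to intermediate sum conditions.
\end{abstract}

\maketitle
\noindent{\small\textbf{Mathematics Subject Classification:} 35A01, 35A09,
35K57.}

\tableofcontents

\section{Introduction and main results}

Fix $L>0$ and put $\Omega=(0,L)$. This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
\pa_tu_i-d_i\pa_{xx}u_i=f_i(x,t,u), & x\in\Omega,\ t>0,\\
\pa_xu_i(0,t)=\pa_xu_i(L,t)=0, & t>0,\\
u_i(x,0)=u_{i,0}(x), & x\in\Omega,
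\end{cases}
\qquad i=1,\dots,m,
\end{equation}
for $u=(u_1,\dots,u_m)$, with constants $d_i>0$ and data
$0\le u_{i,0}\in L^\infty(\Omega)$. We make the following assumptions. Unless
stated otherwise, inequalities for $f_i$ are required for all
$(x,t,u)\in\Omega\times\R_+\times\R_+^m$.
\begin{itemize}
\item[(A1)] (Regularity and quasi-positivity) Each $f_i$ is $C^2$ in $x$, $C^1$
in $t$, and locally Lipschitz in $u$, uniformly for $(x,t)$ in bounded sets.
Moreover, $f_i(x,t,u)\ge0$ whenever $u_i=0$.
\item[(A2)] (Mass control) There are $k_0\ge0$ and $k_1\in\R$ such that
\[
\sumi f_i(x,t,u)\le k_0+k_1\sumi u_i .
\]
\item[(A3)] (Growth of order $r$) There are $K>0$ and $r\ge1$ such that
\[
f_i(x,t,u)\le K\Big(1+\sum_{j=1}^m u_j\Big)^r,\qquad i=1,\dots,m.
\]
\end{itemize}

Quasi-positivity and mass control give an $L^1$-bound, but by themselves they do
not exclude blow-up \cite{PS}; see \cite{Pierre} for a survey. In dimension $n$
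the $L^1$-bound yields global existence for $r<1+2/n$ \cite{Morgan}, which means
$r<3$ on an interval. Quadratic growth can be handled in all dimensions
\cite{CGV,FMT,Kanel,Souplet}, and shorter proofs for quadratic systems in low
dimensions were recently given by Bouton, Desvillettes and Dietert
\cite{BDD1,BDD2}. Cubic growth in dimension one was treated in \cite{GV,Tang}
under an entropy inequality.

Sun, Tang and Yang \cite[Theorem 1.1]{STY} reached the order $r=3+\eps$, for
some $\eps>0$, assuming only (A1) and (A2). Following Kanel \cite{Kanel}, they
study $v=\int_0^t\sum_i d_iu_i\,ds$, which solves a parabolic equation with a
merely bounded coefficient. They prove by De Giorgi's method that $\pa_xv$ is
H\"older continuous, and conclude by maximal regularity and interpolation. Yang,
Kostianko, Sun, Tang and Zelik \cite{YKSTZ} later deduced a Morrey bound for $u$
from this H\"older estimate. Combining it with a Gagliardo--Nirenberg inequality
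and $L^p$-energy estimates, they obtained a more general theorem. Both proofs
thus depend on regularity theory for rough coefficients. Our aim is to give a
proof which needs only the explicit formula for the heat kernel.

\medskip
Throughout, we write
\[
D=\max_i d_i,\qquad \kappa=\frac{\min_i d_i}{D}\in(0,1],\qquad
\theta=\frac{1-\kappa}{2}\in\Big[0,\frac12\Big).
\]

\begin{theorem}[Super-cubic nonlinearities]\label{th1}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A3)} with
\begin{equation}\label{range}
\theta(r-1)<1 .
\end{equation}
Then \eqref{sys} has a unique global classical solution for all non-negative
bounded initial data. If $k_0=k_1=0$, or if $k_1<0$, then
\begin{equation}\label{unif}
\sup_{t>0}\,\max_i\|u_i(t)\|_{L^\infty(\Omega)}<\infty .
\end{equation}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item For $r=3+2\kappa$ we have $\theta(r-1)=1-\kappa^2<1$. Since the hypothesis
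$|f_i|\le C(1+|u|^{3+\eps})$ of \cite{STY} implies (A3) with $r=3+\eps$,
Theorem~\ref{th1} contains \cite[Theorem 1.1]{STY}, with $\eps=2\kappa$. This
value does not depend on $L$, $m$, $k_0$ or $k_1$.
\item The full range \eqref{range} is $r<3+2\kappa/(1-\kappa)$, with no
restriction on $r$ if $\kappa=1$. For example, quartic growth is allowed when
$\max d_i<3\min d_i$.
\item Mass control for a weighted sum $\sum_i\alpha_if_i$, with $\alpha_i>0$,
reduces to (A2) on replacing $u_i$ by $\alpha_iu_i$.
\end{itemize}
\end{remark}

The proof has two steps. Let $\rho=1+\sum_iu_i$ and let $S(t)$ be the heat
semigroup. We first observe that, for a suitable constant $k$, the function
\[
s\longmapsto e^{-ks}(t-s)^\theta\,S\big(D(t-s)\big)\rho(s)
\]
is non-increasing. This gives $S(Dh)\rho(t-h)\lesssim h^{-\theta}$, whereas the
$L^1$-bound alone gives only $h^{-1/2}$. Duhamel's formula on $(t-h,t)$ then
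shows that $U=\sup\rho$ satisfies $U\lesssim h^{-\theta}+hU^r$. Choosing $h$ of
order $U^{1-r}$, we obtain $U\lesssim U^{\theta(r-1)}$.

The ingredients have the following origins. Non-concentration of mass was
identified as the relevant property in \cite{YKSTZ}, which is the work closest
to ours after \cite{STY}. Closing the estimate by a sublinear inequality for
$\sup u$ is the scheme of \cite{Kanel,FMT,STY}. The weight
$(t-s)^\theta$ times a backward heat kernel is of the kind used in monotonicity
formulas such as Struwe's \cite{Struwe}. It is also, after reversing time, one
of the Gaussian barriers familiar from the theory of Pucci's equations; see
e.g.\ \cite{AT}. Inequality \eqref{LY} below is an elementary case of the
Li--Yau inequality \cite{LY}, and the kernel comparison \eqref{comp} was used
for reaction-diffusion systems by Martin and Pierre \cite{MP}. What we add is
the observation that this one test function can replace the H\"older theory.

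\medskip
The same estimate applies when (A3) is weakened to an intermediate sum
condition, and when (A2) is replaced by an entropy inequality:
\begin{itemize}
\item[(A4)] There are $K>0$, $\ell\ge r\ge1$ and numbers $a_{ij}\ge0$,
$1\le j\le i\le m$, with $a_{ii}>0$, such that for every $i$
\[
\sum_{j=1}^ia_{ij}f_j(x,t,u)\le K\Big(1+\sum_{j=1}^mu_j\Big)^r,\qquad
f_i(x,t,u)\le K\Big(1+\sum_{j=1}^mu_j\Big)^\ell .
\]
\item[(E)] There are $\mu_1,\dots,\mu_m,k_2\in\R$ and $k_3\ge0$ such that, for
$u\in(0,\infty)^m$,
\[
\sumi f_i(x,t,u)(\log u_i+\mu_i)\le k_2\sumi u_i(\log u_i+\mu_i-1)+k_3 .
\]
\end{itemize}

\begin{theorem}[Super-cubic intermediate sums]\label{th2}
Assume {\rm(A1)}, one of {\rm(A2)} and {\rm(E)}, and {\rm(A4)} with $r$
satisfying \eqref{range}. Then \eqref{sys} has a unique global classical
solution for all non-negative bounded initial data. The bound \eqref{unif} holds
under {\rm(A2)} if $k_0=k_1=0$ or $k_1<0$, and under {\rm(E)} if $k_2=k_3=0$ or
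$k_2<0$.
\end{theorem}

Under (E) and with $r=3$, this is the second main result of
\cite[Theorem 1.3]{STY}. Under (A2) it is the result of \cite{YKSTZ}, now with
an explicit range of $r$. Our method uses that the $d_i$ are constant, and it
does not give the theorem on discontinuous coefficients in
\cite[Theorem 1.4]{STY}.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec2} contains the
complete proof of Theorem~\ref{th1}. Section~\ref{sec3} adds what is needed for
Theorem~\ref{th2}.

\medskip
\noindent\textbf{Notation.} We write $Q_T=\Omega\times(0,T)$ and
$\rho=1+\sum_iu_i$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.

\section{Proof of Theorem \ref{th1}}\label{sec2}

\subsection{Preliminaries}

A classical solution on $[0,\Tm)$ is a function $u$ which satisfies \eqref{sys}
pointwise for $t>0$, takes the given initial value, and has components in
\[
C([0,T];L^p(\Omega))\cap L^\infty(Q_T)\cap C^{2,1}(\overline\Omega\times(0,T])
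\qquad\text{for all } T<\Tm,\ 1\le p<\infty .
\]
The only result that we quote is the standard local theory; see e.g.\
\cite[Proposition 3.1]{FMT} and \cite{Pierre}.

\begin{theorem}[Local existence]\label{local}
Under {\rm(A1)}, for non-negative bounded data, \eqref{sys} has a unique
classical solution on a maximal interval $[0,\Tm)$. This solution is
non-negative. If $\Tm<\infty$, it is unbounded on $Q_{\Tm}$.
\end{theorem}

We identify each function on $\overline\Omega$ with its even, $2L$-periodic
extension to $\R$. A $C^{2,1}$ function satisfying the Neumann condition has a
$C^{2,1}$ extension. For $t>0$ define
\[
G_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)},\qquad S(t)\varphi=G_t*\varphi .
\]
The operator $S(t)$ preserves order and constants, and commutes with
$\pa_{xx}$. If $w$ is $C^{2,1}$ and satisfies the Neumann condition, then
$\pa_tG_t=\pa_{xx}G_t$ gives, for $a>0$ and $0<s<t$,
\begin{equation}\label{diff}
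\frac{d}{ds}\,S\big(a(t-s)\big)w(s)
=S\big(a(t-s)\big)\big(\pa_sw-a\,\pa_{xx}w\big)(s).
\end{equation}
Integrating \eqref{diff} up to $s=t$ gives Duhamel's formula.

\begin{lemma}\label{kernel}
For bounded $\varphi\ge0$ and $t>0$,
\begin{align}
-\pa_{xx}S(t)\varphi&\le\frac1{2t}\,S(t)\varphi,\label{LY}\\
S(d_it)\varphi&\le\kappa^{-1/2}S(Dt)\varphi,\label{comp}\\
\|S(t)\varphi\|_\infty&\le c(t)\|\varphi\|_1,\label{smooth}
\end{align}
where $c(t)<\infty$ depends only on $t$ and $L$.
\end{lemma}

\begin{proof}
The first inequality follows from
$\pa_{xx}G_t=\big(\frac{x^2}{4t^2}-\frac1{2t}\big)G_t\ge-\frac1{2t}G_t$. The
second follows from $G_{d_it}\le(D/d_i)^{1/2}G_{Dt}$. By periodicity and
evenness, the third holds with
$c(t)=2\max_x\sum_{n\in\mathbb Z}G_t(x+2nL)$.
\end{proof}

The next lemma is the key estimate.

\begin{lemma}[Non-concentration]\label{key}
Let $z_1,\dots,z_m\in C^{2,1}(\overline\Omega\times(0,T))$ be non-negative and
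satisfy the Neumann condition. Put $Z=1+\sum_iz_i$, and suppose that for some
$k\ge0$
\[
\sumi(\pa_tz_i-d_i\pa_{xx}z_i)\le kZ .
\]
Then, for $0<h\le\tau<t<T$,
\[
\|S(Dh)Z(t-h)\|_\infty\le C_0\,h^{-\theta}\,\|Z(t-\tau)\|_1,
\qquad C_0=e^{k\tau}\tau^\theta c(D\tau).
\]
\end{lemma}

\begin{proof}
Fix $x$ and $t$, and set $\Phi(s)=\big[S(D(t-s))Z(s)\big](x)$ for $0<s<t$. By
assumption,
\[
\pa_sZ-D\pa_{xx}Z\le kZ-\sumi(D-d_i)\pa_{xx}z_i .
\]
Since $0\le D-d_i\le2D\theta$, we obtain from \eqref{diff} and \eqref{LY} that
\[
\Phi'(s)\le k\Phi(s)+\sumi\frac{D-d_i}{2D(t-s)}\big[S(D(t-s))z_i(s)\big](x)
\le\Big(k+\frac{\theta}{t-s}\Big)\Phi(s).
\]
Hence $e^{-ks}(t-s)^\theta\Phi(s)$ is non-increasing. Comparing its values at
$s=t-h$ and $s=t-\tau$, and using \eqref{smooth}, we get
\[
h^\theta\,\Phi(t-h)\le e^{k\tau}\tau^\theta\,\Phi(t-\tau)
\le C_0\|Z(t-\tau)\|_1. \qedhere
\]
\end{proof}

\subsection{Global existence}

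Let $u$ be the solution of Theorem~\ref{local}, and fix $\tau\in(0,\Tm)$ once
and for all. For $0<T<\Tm$ define the finite quantities
\[
U(T)=\sup_{Q_T}\rho\ge1,\qquad M(T)=\sup_{0<t<T}\|\rho(t)\|_1 .
\]
By (A2), the total mass $y(t)=\sum_i\int_\Omega u_i\,dx$ satisfies
\begin{equation}\label{mass}
y'\le k_0L+k_1y .
\end{equation}
Thus $M(T)$ stays bounded as long as $T$ does. Also by (A2), Lemma~\ref{key}
applies with $z_i=u_i$ and $k=\max\{k_0,k_1\}$. It gives
\begin{equation}\label{nc}
\|S(Dh)\rho(t-h)\|_\infty\le C_0M(T)\,h^{-\theta}
\qquad\text{for }0<h\le\tau<t<T,
\end{equation}
with $C_0$ independent of $T$.

\begin{proof}[\textbf{Proof of Theorem \ref{th1} -- Global existence}]
Let $\tau<T<\Tm$ and write $U=U(T)$. For $0<h\le\tau<t<T$, Duhamel's formula,
(A3) and \eqref{comp} give
\[
u_i(t)\le S(d_ih)u_i(t-h)+KhU^r\le\kappa^{-1/2}S(Dh)u_i(t-h)+KhU^r .
\]
We sum over $i$, add the inequality $1\le\kappa^{-1/2}S(Dh)1$, and use
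\eqref{nc}. This yields
\[
\rho(t)\le\kappa^{-1/2}C_0M(T)\,h^{-\theta}+mKhU^r .
\]
Choose $h=\eta\,U^{1-r}$ with $\eta=\min\{\tau,1/(2mK)\}$. Then $h\le\tau$
because $U\ge1$, and
\[
\rho(t)\le C_1M(T)\,U^{\theta(r-1)}+\tfrac12U\quad\text{for }\tau<t<T,
\qquad C_1=\kappa^{-1/2}C_0\,\eta^{-\theta}.
\]
Therefore either $U=U(\tau)$ or $U\le2C_1M(T)U^{\theta(r-1)}$. In view of
\eqref{range},
\begin{equation}\label{final}
U(T)\le\max\Big\{U(\tau),\ \big(2C_1M(T)\big)^{\frac1{1-\theta(r-1)}}\Big\}.
\end{equation}
If $\Tm$ were finite, the right-hand side would stay bounded as
$T\uparrow\Tm$, contradicting Theorem~\ref{local}. Hence $\Tm=\infty$.
\end{proof}

\subsection{Uniform-in-time bounds}

\begin{proof}[\textbf{Proof of Theorem \ref{th1} -- Uniform-in-time bounds}]
If $k_0=k_1=0$ or $k_1<0$, then \eqref{mass} gives $\sup_TM(T)<\infty$. Since
$C_1$ does not depend on $T$, \eqref{unif} follows from \eqref{final}.
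\end{proof}

\begin{remark}
Since $G_{Dh}(x)\gtrsim h^{-1/2}$ for $|x|\le\sqrt h$, estimate \eqref{nc}
bounds the mass in a short interval of length $R$ by $CR^{1-2\theta}=CR^\kappa$.
This is a Morrey bound of the kind found in \cite{YKSTZ}, with the explicit
exponent $\min d_i/\max d_i$.
\end{remark}

\section{Intermediate sum conditions}\label{sec3}

We keep $u$, $\tau$ and $U(T)$ as in Section~\ref{sec2}. Under (A2), estimate
\eqref{nc} has already been proved, without any growth assumption. We first
show that it also holds under (E).

\subsection{Non-concentration from the entropy inequality}

For $y\ge0$ put
\[
\phi_i(y)=y(\log y+\mu_i-1)+e^{1-\mu_i}.
\]
This function is convex and $\phi_i'(y)=\log y+\mu_i$. Moreover
$\phi_i(y)\ge y$, because $\phi_i(y)-y$ attains its minimum $0$ at
$y=e^{1-\mu_i}$.

\begin{lemma}\label{entropy}
Assume {\rm(A1)} and {\rm(E)}. Then \eqref{nc} holds, with $C_0$ independent of
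$T$, if $M(T)$ is redefined as
$\sup_{0<t<T}\|1+\sum_i\phi_i(u_i(t))\|_1$. This quantity stays bounded as long
as $T$ does. It is bounded independently of $T$ if $k_2=k_3=0$ or $k_2<0$.
\end{lemma}

\begin{proof}
Fix $T<\Tm$. For $0<\delta<1/2$ set $u^\delta=u+(\delta,\dots,\delta)$ and
$z_i=\phi_i(u_i^\delta)\ge u_i$. Since $u$ is bounded on $Q_T$, we have there
\[
|\phi_i'(u_i^\delta)|\le C_T|\log\delta|,\qquad
|f_i(x,t,u)-f_i(x,t,u^\delta)|\le C_T\delta .
\]
Put $k_4=k_3-k_2\sum_ie^{1-\mu_i}$. By convexity, and by (E) at the point
$u^\delta$,
\begin{equation}\label{ent}
\sumi(\pa_tz_i-d_i\pa_{xx}z_i)\le\sumi\phi_i'(u_i^\delta)f_i(x,t,u)
\le k_2\sumi z_i+k_4+mC_T^2\,\delta|\log\delta| .
\end{equation}
For small $\delta$, Lemma~\ref{key} therefore applies with $k=|k_2|+|k_4|+1$.
We have $\rho\le1+\sum_iz_i$, and $z_i\to\phi_i(u_i)$ uniformly on $Q_T$ as
$\delta\to0$. This proves \eqref{nc}.

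Next, integrate \eqref{ent} over $\Omega$, apply Gronwall's lemma and let
$\delta\to0$. It follows that $\sum_i\int_\Omega\phi_i(u_i)\,dx$ is at most the
solution of $y'=k_2y+k_4L$ with the same initial value. This gives the claims
about $M(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

The idea is to apply \eqref{diff} to the intermediate sums. The terms caused by
unequal diffusion then cost only a factor $\log U$.

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
After changing $K$ we may assume $a_{ii}=1$. Let $\tau<t<T<\Tm$, and put
\[
U=U(T),\qquad U_i=\sup_{Q_T}u_i,\qquad \gamma=\frac{r\theta}{1+\theta},\qquad
h=\tau\,U^{-r/(1+\theta)},\qquad \sigma=h\,U^{r-\ell}.
\]
Then $\gamma<1$ by \eqref{range}, and $0<\sigma\le h\le\tau$. Moreover,
\begin{equation}\label{choice}
h^{-\theta}=\tau^{-\theta}U^\gamma,\qquad
\sigma U^\ell=hU^r=\tau U^\gamma,\qquad
\log(h/\sigma)=(\ell-r)\log U .
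\end{equation}
Below, $C$ denotes constants independent of $t$ and $T$.

By (A4), the function $w_i=\sum_{j\le i}a_{ij}u_j$ satisfies
$u_i\le w_i\le C\rho$ and
\[
\pa_sw_i-d_i\pa_{xx}w_i\le KU^r+\sum_{j<i}a_{ij}(d_j-d_i)\pa_{xx}u_j .
\]
The formula for $\pa_{xx}G_s$ gives $\|\pa_{xx}G_s\|_{L^1(\R)}\le1/s$. Hence,
by \eqref{diff},
\[
\frac{d}{ds}\,S\big(d_i(t-s)\big)w_i(s)\le KU^r+\frac{C}{t-s}\sum_{j<i}U_j .
\]
We integrate over $(t-h,t-\sigma)$ and bound the term at $s=t-h$ by
\eqref{comp} and \eqref{nc}. This gives
\[
S(d_i\sigma)u_i(t-\sigma)
\le CM(T)h^{-\theta}+KhU^r+C\log(h/\sigma)\sum_{j<i}U_j .
\]
On the remaining interval $(t-\sigma,t)$, Duhamel's formula and the second
inequality in (A4) give
\[
u_i(t)\le S(d_i\sigma)u_i(t-\sigma)+K\sigma U^\ell .
\]
We combine the last two estimates with \eqref{choice} and with the bound
$u_i\le U(\tau)$ on $Q_\tau$, and find
\[
U_i\le C\big(1+M(T)\big)U^\gamma+C\log U\sum_{j<i}U_j,\qquad i=1,\dots,m.
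\]
Induction on $i$ now yields
\[
U\le1+\sumi U_i\le C\big(1+M(T)\big)(1+\log U)^{m-1}U^\gamma .
\]
Since $\gamma<1$, the quantity $U(T)$ stays bounded whenever $M(T)$ does. The
theorem follows from Theorem~\ref{local}, together with \eqref{mass} under (A2)
and Lemma~\ref{entropy} under (E).
\end{proof}

\end{document}
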